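\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[a4paper,left=2.9cm,right=2.9cm,top=2.6cm,bottom=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[An elementary proof of the sharp Nullstellensatz]{An elementary proof of the sharp effective Nullstellensatz for Cohen-Macaulay schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the sharp effective Nullstellensatz of Li, Meng, Su and Zhu for projective Cohen-Macaulay schemes, and hence of the bound $(\sqrt{\mathcal J})^{\deg_LX}\subseteq\mathcal J$ proposed by Ein and Lazarsfeld. We obtain the full statement over any field, including the mixed intersection numbers and the product of prime powers. Duality, Ext sheaves and Koszul complexes are replaced by one local lemma, which uses only prime avoidance, the unmixedness theorem and Krull's intersection theorem. The lemma refines an induction of Dub\'e and Sombra by deforming the given equations to a regular sequence that agrees with them to arbitrarily high order. It also yields the sharp bound for homogeneous ideals in graded Cohen-Macaulay domains.
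\end{abstract}
\maketitle

\section{Introduction}

An ideal in a Noetherian ring contains a power of its radical, and an effective Nullstellensatz bounds that power in terms of the degrees of the generators. For polynomial rings the subject goes back to Hermann \cite{Hermann}. Brownawell \cite{Brownawell87} found single exponential bounds, and Koll\'ar \cite{Kollar} and Jelonek \cite{Jelonek} found sharp ones. Brownawell \cite{Brownawell98} also refined Koll\'ar's theorem, replacing the power of the radical by a product of powers of prime ideals.

Ein and Lazarsfeld \cite{EL} studied ideal sheaves $\mathcal J$ on a smooth complex projective variety $X$ of dimension $n$. When $\mathcal J$ is generated by sections of an ample line bundle $L$, they obtained the exponent $n\deg_LX$, and they raised the possibility that the factor $n$ is unnecessary.

\begin{conjecture}[Ein-Lazarsfeld]\label{conj}
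In this situation, $(\sqrt{\mathcal J})^{\deg_LX}\subseteq\mathcal J$.
\end{conjecture}

Jelonek's work \cite{Jelonek} covers very ample $L$. The general case was settled recently by Li, Meng, Su and Zhu, as a consequence of the theorem below. Our purpose is to give an elementary proof of that theorem.

\begin{theorem}[{\cite[Theorem 1.2]{LMSZ}}]\label{thm:main}
Let $k$ be a field and $X$ a projective Cohen-Macaulay $k$-scheme of pure dimension $n$. Let $B\subseteq X$ be a closed subscheme with ideal sheaf $\mathcal J$. Fix $0\leq r\leq n$, ample line bundles $A,L_1,\ldots,L_r$, and sections $s_i\in H^0(X,\mathcal J\otimes L_i)$. Suppose that the schemes $B_j=V(s_1,\ldots,s_j)$, with $B_0=X$, satisfy
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\dim(B_j\setminus|B|)\leq n-j$ for $1\leq j\leq r$;
\item $|B_r|=|B|$ if $r<n$.
\end{enumerate}
For $0\leq j\leq r$ and an $(n-j)$-cycle $\gamma$ on $X$, put
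\[
\deg_j\gamma=\deg\bigl(c_1(L_{j+1})\cdots c_1(L_r)\,c_1(A)^{n-r}\cap\gamma\bigr),
\]
and let $d=\deg_0[X]$. Then
\[
(\sqrt{\mathcal J})^d\subseteq\mathcal J.
\]
More precisely, $|B|$ is the union of finitely many integral closed subschemes $W_\alpha$, of codimensions $j_\alpha\in\{0,\ldots,r\}$ in $X$, such that
\begin{equation}\label{eq:main}
\prod_\alpha\mathcal I_{W_\alpha}^{m_\alpha}\subseteq\mathcal J
\qquad\text{and}\qquad
\sum_\alpha m_\alpha\deg_{j_\alpha}[W_\alpha]\leq d
\end{equation}
for suitable positive integers $m_\alpha$.
\end{theorem}

Taking general sections gives the next statement, which contains Conjecture~\ref{conj}.

\begin{corollary}[{\cite[Corollaries 1.3 and 1.4]{LMSZ}}]\label{cor:degree}
Let $X$ and $\mathcal J$ be as in Theorem~\ref{thm:main}, and let $L$ and $A$ be ample. Suppose that $m$ global sections generate $\mathcal J\otimes L$, and put $r=\min\{m,n\}$. Then $(\sqrt{\mathcal J})^d\subseteq\mathcal J$ for $d=\deg(c_1(L)^rc_1(A)^{n-r}\cap[X])$. For $A=L$ this reads $(\sqrt{\mathcal J})^{\deg_LX}\subseteq\mathcal J$.
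\end{corollary}

The exponent $\deg_LX$ is optimal, and it can fail when $X$ is not Cohen-Macaulay \cite[Examples 4.3 and 4.4]{LMSZ}. Our proof uses the Cohen-Macaulay property at one point at a time, so it also shows where such a failure can occur.

\begin{corollary}\label{cor:locus}
Keep the hypotheses of Theorem~\ref{thm:main}, but allow $X$ to be any projective $k$-scheme of pure dimension $n$. Then $(\sqrt{\mathcal J})^d\subseteq\mathcal J$ on the Cohen-Macaulay locus of $X$.
\end{corollary}

The same method proves the second main result of \cite{LMSZ}, which concerns homogeneous ideals.

\begin{theorem}[{\cite[Theorem 1.6]{LMSZ}}]\label{thm:graded}
Let $S$ be a standard graded Cohen-Macaulay domain, finitely generated over the field $S_0=k$, of dimension $n+1\geq2$ and degree $\delta$. Let $I\subseteq S$ be generated by nonzero forms $f_1,\ldots,f_m$ of degrees $a_1\geq\cdots\geq a_m\geq1$. Put
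\[
d_1=\delta\,a_ma_1\cdots a_{\min\{m,n\}-1},\qquad
d_2=\delta-1+a_m+\sum_{i=1}^{\min\{m-1,n\}}(a_i-1).
\]
Then $(\sqrt I)^{\max\{d_1,d_2\}}\subseteq I$.
\end{theorem}

Like the proofs in \cite{Kollar,Brownawell98,LMSZ}, ours cuts $X$ by one section at a time, sets aside the components that fall into $B$, and counts their degrees. This is the intersection algorithm of St\"uckrad and Vogel \cite{Vogel}. The difficulty is that a cut may have embedded components, which the degree count does not see. Koll\'ar estimates them with local cohomology. Li, Meng, Su and Zhu, whose proof of Theorem~\ref{thm:main} is the only earlier one we know, cut quotients of the dualizing sheaf and pass to their leading Ext sheaves, which are pure. They return to $\mathcal O_B$ by Koszul evaluation maps, and show in the derived category that these maps are compatible with the cuts.

The argument closest to ours is that of Sombra \cite[Section 1]{Sombra}, who builds on Dub\'e \cite{Dube}. In a graded Cohen-Macaulay ring, he replaces the given equations by a regular sequence. An ideal generated by a regular sequence is unmixed, so membership in it can be tested without reference to embedded components. The inductive step in our Lemma~\ref{lem:local} is the one in \cite[Lemma 1.5]{Sombra}, attributed there to \cite[Lemma 6.1]{Dube}. In Sombra's setting the replacement raises the exponent twice: once to keep the regular sequence homogeneous, and once to return to the original equations \cite[Corollary 1.3 and Lemma 1.6]{Sombra}.

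What we add is that both losses disappear in a local ring $(R,\mathfrak m)$. There is no homogeneity to preserve, and the regular sequence can be chosen congruent to the given equations modulo $\mathfrak m^N$ for any $N$. The exponents do not depend on $N$, so Krull's intersection theorem leads back to the original equations with the same exponents.

Section~\ref{sec:local} recalls two facts about cycles and proves the local lemma. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}, and the two corollaries in Section~\ref{sec:cor}. Section~\ref{sec:graded} treats Theorem~\ref{thm:graded}.

\section{Cycles, unmixedness, and perturbed regular sequences}\label{sec:local}

The proof of Theorem~\ref{thm:main} has a numerical part and a local part. This section supplies the input for each.

\subsection{Cycles and their degrees}

Let $X$ be a projective scheme over $k$. A closed subscheme $Z$ of dimension at most $q$ has a $q$-cycle
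\[
[Z]_q=\sum_\eta\operatorname{Length}(\mathcal O_{Z,\eta})\,[\overline{\{\eta\}}],
\]
where $\eta$ ranges over the generic points of its $q$-dimensional components. We quote two standard facts. The first is \cite[Lemma 1.7.2 and Section 2.5]{Fulton}, and the second is \cite[Tag 0BEV]{Stacks}.

\begin{proposition}\label{prop:cycles}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $Y\subseteq X$ be a closed subscheme of pure dimension $q\geq1$ without embedded points. If a section $s$ of a line bundle $L$ vanishes at no generic point of $Y$, then
\[
[Y\cap V(s)]_{q-1}=c_1(L)\cap[Y]_q\quad\text{in }\operatorname{CH}_{q-1}(X).
\]
\item If $W\subseteq X$ is an integral closed subscheme of dimension $q$ and $H_1,\ldots,H_q$ are ample, then $\deg(c_1(H_1)\cdots c_1(H_q)\cap[W])$ is a positive integer.
\end{enumerate}
\end{proposition}

\subsection{Perturbation to a regular sequence}

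Let $(R,\mathfrak m)$ be a Cohen-Macaulay local ring, and let $G$ be generated by a regular sequence of length $j\geq0$ in $\mathfrak m$. The unmixedness theorem \cite[Theorem 17.6]{Matsumura} says that every associated prime of $R/G$ has height $j$. Hence, for any ideal $\mathfrak c$,
\begin{equation}\label{eq:unmixed}
\mathfrak c_{\mathfrak p}\subseteq G_{\mathfrak p}\ \text{ for all primes $\mathfrak p$ of height $j$}
\quad\Longrightarrow\quad\mathfrak c\subseteq G.
\end{equation}
Krull's intersection theorem \cite[Theorem 8.10]{Matsumura} says that $\bigcap_{N}(\mathfrak c+\mathfrak m^N)=\mathfrak c$.

\begin{lemma}\label{lem:local}
Let $(R,\mathfrak m)$ be a Cohen-Macaulay local ring, let $0\leq r\leq\dim R$, and let $s_1,\ldots,s_r\in\mathfrak m$. Let $U_0,\ldots,U_r$ and $\mathfrak a_0,\ldots,\mathfrak a_r$ be ideals of $R$, not necessarily proper. Put $T_0=0$ and $T_j=U_{j-1}+(s_j)$ for $1\leq j\leq r$. Suppose that, for $0\leq j\leq r$,
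\begin{enumerate}[label=\textup{(\alph*)}]
\item no prime of height less than $j$ contains $T_j$;
\item $(\mathfrak a_jU_j)_{\mathfrak p}\subseteq(T_j)_{\mathfrak p}$ for every prime $\mathfrak p$ of height $j$.
\end{enumerate}
Then $\mathfrak a_0\cdots\mathfrak a_rU_r\subseteq(s_1,\ldots,s_r)$.
\end{lemma}

\begin{proof}
Fix $N\geq1$. We construct a regular sequence $g_1,\ldots,g_r$ with $g_j-s_j\in\mathfrak m^N$ such that the ideals $G_j=(g_1,\ldots,g_j)$ satisfy
\begin{equation}\label{eq:induction}
\mathfrak a_0\cdots\mathfrak a_jU_j\subseteq G_j,\qquad 0\leq j\leq r.
\end{equation}
For $j=0$ we have $G_0=T_0=0$, and \eqref{eq:induction} follows from (b) and \eqref{eq:unmixed}.

Let $1\leq j\leq r$, and suppose that $g_1,\ldots,g_{j-1}$ have been found. Let $P_1,\ldots,P_b$ be the associated primes of $R/G_{j-1}$ that contain $s_j$, and let $Q_1,\ldots,Q_c$ be the others. They all have height $j-1<\dim R$, so no $P_i$ contains $\mathfrak m$ or any $Q_l$. By (a), no $P_i$ contains $U_{j-1}$. Prime avoidance therefore gives an element
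\[
u\in\mathfrak m^NU_{j-1}Q_1\cdots Q_c,\qquad u\notin P_1\cup\cdots\cup P_b.
\]
Then $g_j=s_j+u$ lies in $\mathfrak m$ and in none of the $P_i$ or $Q_l$. Thus $g_1,\ldots,g_j$ is a regular sequence.

Since $u\in U_{j-1}$, we have $T_j=U_{j-1}+(g_j)$. So \eqref{eq:induction} for $j-1$ gives $\mathfrak a_0\cdots\mathfrak a_{j-1}T_j\subseteq G_j$. For every prime $\mathfrak p$ of height $j$, condition (b) now yields
\[
(\mathfrak a_0\cdots\mathfrak a_jU_j)_{\mathfrak p}
\subseteq(\mathfrak a_0\cdots\mathfrak a_{j-1}T_j)_{\mathfrak p}
\subseteq(G_j)_{\mathfrak p}.
\]
By \eqref{eq:unmixed}, this proves \eqref{eq:induction} for $j$.

For $j=r$ we obtain $\mathfrak a_0\cdots\mathfrak a_rU_r\subseteq(s_1,\ldots,s_r)+\mathfrak m^N$. The left side does not depend on $N$, so Krull's intersection theorem finishes the proof.
\end{proof}

The choice of $u$ is the usual proof of Davis's form of prime avoidance \cite[Theorem 124]{Kaplansky}. Here is a small instance of the construction.

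\begin{example}
In $R=k[x,y]_{(x,y)}$, take $s_1=xy$ and $s_2=x^2$, which do not form a regular sequence. The hypotheses hold with
\[
(U_0,U_1,U_2)=(0,(y),R),\qquad(\mathfrak a_0,\mathfrak a_1,\mathfrak a_2)=(R,(x),\mathfrak m^2).
\]
One may take $g_1=xy$ and $g_2=x^2+y^{N+1}$. Then $x\mathfrak m^2\subseteq(xy,x^2+y^{N+1})$ for every $N$, and the conclusion is $x\mathfrak m^2\subseteq(xy,x^2)$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We define the $W_\alpha$ by successive cuts, add up their degrees, and apply Lemma~\ref{lem:local} at each closed point of $B$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: The cuts.}
We construct closed subschemes $Y_j\subseteq Z_j\subseteq B_j$ with $\dim Z_j\leq n-j$ for $0\leq j\leq r$, starting from $Z_0=X$.

Given $Z_j$, let $W_\alpha$, $\alpha\in\Lambda_j$, be its $(n-j)$-dimensional irreducible components that lie in $|B|$, with their reduced structure. Let $m_\alpha$ be the length of $\mathcal O_{Z_j}$ at the generic point of $W_\alpha$. Define $Y_j$ by the intersection of the primary components of $\mathcal I_{Z_j}$ that belong to the remaining $(n-j)$-dimensional components. These primary components are unique, since they belong to minimal primes. Thus $Y_j$ is empty or of pure dimension $n-j$, has no embedded points, and agrees with $Z_j$ at each generic point of $Y_j$. In particular,
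\begin{equation}\label{eq:split}
[Z_j]_{n-j}=[Y_j]_{n-j}+\sum_{\alpha\in\Lambda_j}m_\alpha[W_\alpha].
\end{equation}

If $j<r$, put $Z_{j+1}=Y_j\cap V(s_{j+1})\subseteq B_{j+1}$. The generic points of $Y_j$ lie outside $|B|$. If $s_{j+1}$ vanished at one of them, then $B_{j+1}\setminus|B|$ would have dimension at least $n-j$, against condition (1). Hence $\dim Z_{j+1}\leq n-j-1$, and Proposition~\ref{prop:cycles}(1) gives
\begin{equation}\label{eq:bezout}
\deg_{j+1}[Z_{j+1}]_{n-j-1}=\deg_j[Y_j]_{n-j}.
\end{equation}

The last scheme $Y_r$ is disjoint from $B$. Indeed, it is empty by condition (2) if $r<n$, and it consists of finitely many points outside $|B|$ if $r=n$.

\smallskip
\emph{Step 2: The degrees.}
Combining \eqref{eq:split} and \eqref{eq:bezout} for all $j$, we find
\[
d=\deg_0[Z_0]_n=\sum_{j=0}^r\sum_{\alpha\in\Lambda_j}m_\alpha\deg_j[W_\alpha]+\deg_r[Y_r]_{n-r}.
\]
By Proposition~\ref{prop:cycles}(2), the last term is nonnegative and each $\deg_j[W_\alpha]$ is at least $1$. This proves the inequality in \eqref{eq:main}, and shows that $\sum_\alpha m_\alpha\leq d$.

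\smallskip
\emph{Step 3: The containment.}
It suffices to check the containment in \eqref{eq:main} at a closed point $x\in B$. The ring $R=\mathcal O_{X,x}$ is Cohen-Macaulay of dimension $n\geq r$. Its primes of height $j$ correspond to the $(n-j)$-dimensional irreducible closed subsets of $X$ through $x$. Trivialize the $L_i$ near $x$, so that $s_i\in\mathcal J_x\subseteq\mathfrak m$, and put
\[
U_j=\mathcal I_{Y_j,x},\qquad
\mathfrak a_j=\prod_{\alpha\in\Lambda_j}\mathcal I_{W_\alpha,x}^{m_\alpha}.
\]
The ideals $T_j$ of Lemma~\ref{lem:local} are then the $\mathcal I_{Z_j,x}$, and (a) holds because $\dim Z_j\leq n-j$. To check (b), let $\mathfrak p$ have height $j$. There are three possibilities.
\begin{itemize}[leftmargin=2em]
\item If $\mathfrak p\notin Z_j$, then $(T_j)_{\mathfrak p}=R_{\mathfrak p}$.
\item If $\mathfrak p$ is a generic point of $Y_j$, then $(U_j)_{\mathfrak p}=(T_j)_{\mathfrak p}$.
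\item If $\mathfrak p$ is the generic point of $W_\alpha$ with $\alpha\in\Lambda_j$, then $(R/T_j)_{\mathfrak p}$ has length $m_\alpha$, so $(\mathfrak a_j)_{\mathfrak p}\subseteq\mathfrak p^{m_\alpha}R_{\mathfrak p}\subseteq(T_j)_{\mathfrak p}$.
\end{itemize}
In each case (b) holds. Since $x\notin Y_r$, we have $U_r=R$, and Lemma~\ref{lem:local} gives
\[
\prod_\alpha\mathcal I_{W_\alpha,x}^{m_\alpha}=\mathfrak a_0\cdots\mathfrak a_r\subseteq(s_1,\ldots,s_r)\subseteq\mathcal J_x.
\]
This proves \eqref{eq:main}.

Taking zero loci in \eqref{eq:main} shows that the $W_\alpha$ cover $|B|$. Each $W_\alpha$ lies in $|B|$, so their union is $|B|$ and $\sqrt{\mathcal J}\subseteq\mathcal I_{W_\alpha}$. As $\sum_\alpha m_\alpha\leq d$, we conclude that $(\sqrt{\mathcal J})^d\subseteq\mathcal J$.
\end{proof}

\section{Corollaries of Theorem~\ref{thm:main}}\label{sec:cor}

Whenever general sections are needed, we may assume that $k$ is infinite. Indeed, extending scalars to $k(t)$ preserves the hypotheses and the degrees in Corollary~\ref{cor:degree} and Theorem~\ref{thm:graded}, and containments of ideals descend along this faithfully flat extension. The first proof below is the standard reduction, as in \cite[Section 4]{LMSZ}.

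\begin{proof}[Proof of Corollary~\ref{cor:degree}]
We choose $s_1,\ldots,s_r$ in turn as linear combinations of the $m$ generators. Suppose that $s_1,\ldots,s_j$ have been chosen, with $j<r$. The generators have no common zero outside $|B|$. So, for each generic point of $B_j\setminus|B|$, the combinations vanishing there form a proper subspace of the coefficient space $k^m$. Choose the coefficient vector of $s_{j+1}$ outside these finitely many subspaces and outside the span of the previous $j$ vectors.

The dimension outside $|B|$ drops at each step, which is condition (1). If $r<n$, then $r=m$ and the $s_i$ generate $\mathcal J\otimes L$, which gives condition (2). Theorem~\ref{thm:main} now applies with all $L_i=L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:locus}]
Steps 1 and 2 of Section~\ref{sec:main} do not use the Cohen-Macaulay hypothesis, and Step 3 uses it only for the ring $\mathcal O_{X,x}$. Hence $(\sqrt{\mathcal J})^d_x\subseteq\mathcal J_x$ at every closed point $x$ of the Cohen-Macaulay locus. That locus is open, so the containment holds on all of it.
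\end{proof}

\section{Homogeneous ideals in graded Cohen-Macaulay domains}\label{sec:graded}

For homogeneous ideals we apply Lemma~\ref{lem:local} at the irrelevant ideal $S_+$. This reduces Theorem~\ref{thm:graded} to a statement about a ring of dimension one. The choice of forms in Step 1 and the two numerical cases at the end follow \cite[Section 5]{LMSZ}. For the basic properties of Hilbert series and degrees, see \cite[Chapter 4]{BH}.

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Assume that $k$ is infinite, and put $r=\min\{m,n\}$.

\smallskip
\emph{Step 1: The forms.}
Set $s_1=f_m$. For $1\leq j\leq\min\{m-1,n\}$ we choose
\[
s_{j+1}=f_j+\sum_{j<i<m}u_{ji}f_i,\qquad u_{ji}\in S_{a_j-a_i},
\]
in such a way that, at each stage,
\begin{equation}\label{eq:height}
\text{a prime containing $s_1,\ldots,s_j$ but not $I$ has height at least $j$.}
\end{equation}
For $j=1$ this holds because $S$ is a domain. Given $s_1,\ldots,s_j$, let $P$ be a minimal prime of $(s_1,\ldots,s_j)$ with $I\not\subseteq P$. Then $S_+\not\subseteq P$, so $P$ contains no graded piece $S_\nu$. Since $I=(s_1,\ldots,s_j,f_j,\ldots,f_{m-1})$, one of $f_j,\ldots,f_{m-1}$ lies outside $P$. So the tuples $(u_{ji})_i$ with $s_{j+1}\in P$ form a proper, possibly empty, affine subspace. A tuple outside these finitely many subspaces gives \eqref{eq:height} for $j+1$. Note that $(s_1,\ldots,s_m)=I$ if $m\leq n$.

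\smallskip
\emph{Step 2: The cuts.}
Put $U_0=0$ and $\mathfrak a_0=S$. For $1\leq j\leq r$, let $T_j=U_{j-1}+(s_j)$. Let $U_j$ be the intersection of the primary components of $T_j$ whose primes have height $j$ and do not contain $I$, an empty intersection being $S$. By \eqref{eq:height}, $s_j$ is a nonzerodivisor modulo $U_{j-1}$, so no prime of height less than $j$ contains $T_j$. Letting $P$ range over the primes of height $j$ containing $T_j$, put $\ell_P=\operatorname{Length}(S/T_j)_P$ and
\[
\mathfrak a_j=\prod_{P\supseteq I}P^{\ell_P},\qquad
e_j=\sum_{P\supseteq I}\ell_P\deg(S/P),\qquad
t_j=\sum_{P}\ell_P\deg(S/P).
\]
Then $(\sqrt I)^{e_j}\subseteq\mathfrak a_j$. B\'ezout's theorem gives $t_1=\delta a_m$ and $t_{j+1}=a_j(t_j-e_j)$ for $j<r$, whence
\begin{equation}\label{eq:count}
d_1=t_r+\sum_{j=1}^{r-1}a_j\cdots a_{r-1}\,e_j.
\end{equation}

Let $T$ be the intersection of all primary components of $T_r$ of height $r$. Write $T=Q\cap U_r$, where $Q$ is the intersection of those whose primes contain $I$. The three cases in Section~\ref{sec:main} show that Lemma~\ref{lem:local} applies in $S_{S_+}$. It still applies if the last pair $(U_r,\mathfrak a_r)$ is replaced by $(T,S)$, since $T$ and $T_r$ agree at primes of height $r$. As $I$ is homogeneous, it follows that $\mathfrak a_1\cdots\mathfrak a_{r-1}T\subseteq I$ in $S$. Put $e=e_1+\cdots+e_{r-1}$. We obtain
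\begin{equation}\label{eq:two}
(\sqrt I)^{e}\,T\subseteq I,\qquad(\sqrt I)^{t_r}\subseteq Q,
\end{equation}
where the second containment holds because $\ell_P\leq t_r$ for each prime $P$ of $Q$.

If $Q=T$, then \eqref{eq:two} proves the theorem, because $e+t_r\leq d_1$ by \eqref{eq:count}. This covers the case $T=S$, and also the case $m\leq n$, in which $I\subseteq T$.

\smallskip
\emph{Step 3: Dimension one.}
We may now assume that $m>n=r$ and $T\neq S$. Then $S/T$ is Cohen-Macaulay of dimension one and degree $t_n$. Choose a linear form $h$ outside its associated primes, and let $\rho$ be the top degree of $S/(T,h)$. This standard graded algebra has length $t_n$, so $\rho\leq t_n-1$.

On both $S/T$ and $S/Q$, multiplication by $h$ is bijective from degree $\nu$ to degree $\nu+1$ for $\nu\geq\rho$. Hence $\dim_k(Q/T)_\nu$ is constant for $\nu\geq\rho$. The module $Q/T$ embeds in $S/U_n$, on which $s_{n+1}$ is a nonzerodivisor by \eqref{eq:height}. Comparing dimensions, we get
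\[
(Q/T)_\nu=s_{n+1}(Q/T)_{\nu-a_n}\qquad\text{for }\nu\geq\rho+a_n.
\]
Put $v=\max\{t_n,\rho+a_n\}$. The ideal $(\sqrt I)^v$ lies in $Q$ and is generated by forms of degree at least $v$, so it lies in $T+(s_{n+1})\subseteq T+I$. By \eqref{eq:two}, $(\sqrt I)^{e+v}\subseteq I$. It remains to bound $e+v$.

\emph{Case 1: $e>0$.} We have $v\leq t_n+a_n-1$, and each coefficient $a_j\cdots a_{n-1}$ in \eqref{eq:count} is at least $a_n$. Therefore
\[
e+v\leq t_n+(e+a_n-1)\leq t_n+a_ne\leq d_1.
\]

\emph{Case 2: $e=0$.} Here $t_n=d_1$. By induction and unmixedness, $U_j=T_j=(s_1,\ldots,s_j)$ for $j<n$, and $T=(s_1,\ldots,s_n)$ is generated by a regular sequence. Let $p(z)$ be the Hilbert series of the quotient of $S$ by a linear system of parameters. That quotient has length $\delta$, so $\deg p\leq\delta-1$. The Hilbert series of $S/(T,h)$ is $p(z)\prod_{j=1}^n(1+z+\cdots+z^{\deg s_j-1})$, and thus
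\[
\rho\leq\delta-1+(a_m-1)+\sum_{i=1}^{n-1}(a_i-1)=d_2-a_n.
\]
Hence $e+v=v\leq\max\{d_1,d_2\}$.
\end{proof}

\end{document}
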